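# Dwork Cohomology and $q$-de Rham Cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** The comparison theorem of Dimca, Maaref, Sabbah and Saito between Dwork cohomology and local cohomology is lifted from $\mathbb C$ to $\mathbb Z[[q^{1/2}-1]]$, with no prime inverted. For a smooth zero locus, the deformed Dwork complex computes $q$-de Rham cohomology, and hence $q$-crystalline cohomology at every prime. This gives generators and relations for the primitive $q$-de Rham cohomology of smooth projective complete intersections.

## Introduction

Consider a smooth scheme $X$ over a ring $A$, a vector bundle $\pi:V\to X$ of rank $r$, and a section $s$ of the dual bundle. Write $Z$ for the zero scheme of $s$, put $Y=Z_{\rm red}$, and let $F$ be the function on $V$ given by $s$. Locally $s=(f_1,\dots,f_r)$ and $F=\sum y_if_i$. For $A=\mathbb C$ and a quasi-coherent $\mathcal D_X$-module $M$, Dimca, Maaref, Sabbah and Saito [7] proved

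$$\mathbf R\Gamma_YM[r]\cong\pi_+(\pi^*M\otimes e^F).\tag{0.1}$$

This extended theorems of Katz [11] and of Adolphson and Sperber [1]. Another proof is given in [3], and there are analogues in rigid cohomology [2], [17]. The coefficients in all these results form a field of characteristic zero.

De Rham cohomology is now known to admit a canonical deformation over $\mathbb Z[[q-1]]$. This was conjectured by Scholze [14] and constructed by Bhatt and Scholze [5]; see [16] for the global form. Its $p$-completion is $q$-crystalline cohomology, a case of prismatic cohomology [5, 16.18]. Explicit $q$-deformations have been proposed for hypergeometric families [10], [15]. The purpose of this paper is to lift (0.1) to this theory.

Fix $N\ge1$ and put
$$\Lambda=\mathbb Z[v]/(h^N),\qquad h=v-1,\qquad q=v^2 .$$
Everything below is compatible with lowering $N$. Let $A$ be a torsion-free ring with a Frobenius lift on each of its $p$-adic completions. Examples are étale algebras over $\mathbb Z[c_1,\dots,c_l]$, Witt rings of perfect fields, and all $\mathbb Q$-algebras. An $A$-algebra $P$ is *framed* if it is given as an étale $A[x_1,\dots,x_n]$-algebra. We then put $R=P\otimes\Lambda$.

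To each $G\in P$ we attach in (1.3) a free $R$-module $L_G$ of rank one with $q$-connection. It deforms $Pe^G$ and satisfies $L_G\otimes L_{G'}=L_{G+G'}$. For $f=(f_1,\dots,f_r)$, the *$q$-Dwork complex* $K_f(M)$ is the $q$-de Rham complex of $M\otimes_RL_F$ in the variables $y$.

On the other side, the infinitesimal neighbourhoods of $Y$ are replaced by the quotients $D_Z/J_k$ of the $q$-divided power envelope of $Z$, defined in (1.5). For arbitrary $f$ one uses the derived envelope $\mathbf D_f$ of (2.1).

**0.2. Theorem.** *Let $X=\operatorname{Spec}P$ be framed, and let $f_1,\dots,f_r\in P$ be arbitrary. For every $R$-module $M$ with $q$-connection there is a functorial isomorphism of complexes of modules with $q$-connection*
$$\operatorname{Hom}^{\rm cont}_R(\mathbf D_f,M)\cong K_f(M).$$
*If $f:X\to\mathbb A^r_{\mathbb Z}$ is flat, then $H^jK_f(M)=\varinjlim_k\operatorname{Ext}^j_R(D_Z/J_k,M)$. If $A\supset\mathbb Q$, then for any $f$, restriction to $y=0$ identifies $K_f(M)$ with $\mathbf R\Gamma_YM$.*

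For $A=\mathbb C$ and $N=1$ this gives back (0.1), because restriction to the zero section is defined globally [7, (2.4.1)].

In (3.1) we glue the $L_G$ to a twisted $q$-de Rham complex $q\Omega_W(G)$ for a function $G$ on a smooth scheme $W$. We write $q\Omega_W$ when $G=0$, and $H_q^j(W)$ for its hypercohomology.

**0.3. Theorem.** *Let $X$ be smooth, separated and quasi-compact over $A$, and let $V$ be any vector bundle. Assume that the fibres of $Z$ over $A$ have codimension $r$.*

(i) *There is a canonical isomorphism $\mathbf R\pi_*q\Omega_V(F)\cong q\mathrm{DR}(B_Z)[-r]$. Here $B_Z$ is an integral structure on $\mathcal H^r_Y(\mathcal O_X)\otimes\Lambda_{\mathbb Q}$ which depends only on $Z\subset X$; see (3.3).*

(ii) *If $Z$ is smooth over $A$, there is a canonical isomorphism*
$$\mathbf R\pi_*q\Omega_V(F)\cong q\Omega_Z[-2r].$$

The last isomorphism respects the $q$-Gauss–Manin connection; see (3.5).

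Now let $f_i\in A[x_0,\dots,x_n]$ be homogeneous of degrees $m_i\ge1$. Give $x_j,dx_j$ the weight $1$ and $y_i,dy_i$ the weight $-m_i$. Let $C$ be the weight zero part of the $q$-de Rham complex of $L_F$ on $\mathbb A^{n+1+r}$. If $E$ is a generator of $L_F$ of weight zero, the top cohomology of $C$ is
$$Q=\Big((A\otimes\Lambda)[x,y]\,dx\,dy\Big/\sum_w\operatorname{Im}(E^{-1}\partial_wE)\Big)_{\text{weight }0},$$
where $\partial_w$ runs through the $q$-derivatives in all the variables.

**0.4. Theorem.** *Assume that the $f_i$ define a subscheme $Z\subset\mathbb P^n_A$ which is smooth of relative dimension $d=n-r\ge1$. There is a lift $c\in H^2_q(Z)$ of the hyperplane class and, for $j\le2d$, an exact sequence*
$$H_q^{j-2}(Z)\xrightarrow{c}H_q^j(Z)\to H^{j+2r}(C)\to H_q^{j-1}(Z)\xrightarrow{c}H_q^{j+1}(Z).$$
*It induces an isomorphism*
$$Q/Q_{\rm tors}\cong H^d_q(Z)^{\rm prim}:=\operatorname{Ker}\big(c:H_q^d(Z)\to H_q^{d+2}(Z)\big).$$
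*The $\mathbb Z$-torsion $Q_{\rm tors}$ vanishes if $d$ is even or if $m_1\cdots m_r$ is invertible in $A$.*

This lifts the smooth case of [7, (0.4)]; see (4.2).

The main point is the construction of $L_G$. Its generator has to differ from $e^G$ by a regular function, and the Taylor coefficients of a generator of $L_F$ have to span $D_Z$. For the ideal of the diagonal, explicit $q$-divided powers were found by Pridham [13]. For general ideals, lifts of divided powers cannot always be found in the expected step of the Hodge filtration [12], [16]. We show that they exist up to a bounded shift once $q^{1/2}$ is adjoined, and that this fails without the square root.

The use of the Artin–Hasse exponential goes back to Dwork [9]; for Witt vector duality in prismatic theory, see [8]. The method of assembling integral objects from $p$-adic and rational ones is that of [16]. Lemma (3.2) is the argument of [1].

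Section 1 constructs the twist and the envelopes. Theorems (0.2), (0.3) and (0.4) are proved in Sections 2, 3 and 4.

## 1. The $q$-Exponential Twist

**1.1. $q$-Connections.** Let $P$ be framed. Denote by $P_p$ its $p$-adic completion, and put $R_p=P_p\otimes\Lambda$. The Frobenius lift of $A_p$ extends uniquely to a Frobenius lift $\phi$ of $R_p$ with $\phi(x_j)=x_j^p$ and $\phi(v)=v^p$. Polynomial rings over $P$ are framed by adding the new variables.

An $A$-algebra map of framed algebras is *admissible* if it sends each coordinate to a monomial in the coordinates or to $0$. By étaleness, it commutes with $\phi$ for every $p$.

As in [14], let $\sigma_j$ be the automorphism of $P[[h]]$ which is the identity modulo $h$, multiplies $x_j$ by $q$, and fixes $A[[h]]$ and the other coordinates. The operator $\partial_j=(\sigma_j-1)/((q-1)x_j)$ preserves $P[[h]]$, so it acts on $R$.

A *$q$-connection* on an $R$-module $M$ is a family of commuting additive operators $\nabla_j$ with $\nabla_j(am)=\sigma_j(a)\nabla_jm+\partial_j(a)m$. Put $T_j=1+(q-1)x_j\nabla_j$. Tensor products are defined by
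$$\nabla_j(m\otimes m')=\nabla_jm\otimes T_jm'+m\otimes\nabla_jm'.$$
We write $q\mathrm{DR}(M)$ for the Koszul complex of the $\nabla_j$. It has the product
$$m\,dx_I\cup m'dx_J=m\otimes\big(\textstyle\prod_{i\in I}T_i\big)m'\;dx_I\wedge dx_J,$$
which satisfies the Leibniz rule.

A subscript $0$ denotes an object constructed with $N=1$, and a superscript $\mathbb Q$ an object constructed over $A_{\mathbb Q}$. *Graded pieces* refer to the finite filtration by powers of $h$, unless another filtration is named.

**1.2. The rational case.** Suppose $A\supset\mathbb Q$. Put
$$u(\theta)=\frac{q^\theta-1}{(q-1)\theta}\in1+h\Lambda_{\mathbb Q}[\theta],\qquad\kappa=u(0).$$
An ordinary integrable connection $(\nabla^0_j)$ on $M$ gives a $q$-connection $\nabla_j=U_j\nabla_j^0$, where $U_j=u(\nabla^0_jx_j)$. For $M=R$ this is $\partial_j$, by Taylor's formula. The construction respects tensor products. Acting by $\prod_{j\in I}U_j$ on $M\,dx_I$ gives an isomorphism of complexes
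$$U:\mathrm{DR}(M)\to q\mathrm{DR}(M).$$

If $M'$ is flat, then for classes $\alpha\in H^*\mathrm{DR}(M)$ and $\beta\in H^*\mathrm{DR}(M')$ we have
$$U(\alpha\wedge\beta)=U\alpha\cup U\beta.\tag{1.2.1}$$
To see this, fix $\beta$. Both sides are morphisms of $\delta$-functors in $M$. Their source is $H^*\mathrm{DR}(M)=\operatorname{Ext}^*_{\mathcal D}(R,M)$, which is universal. They agree in degree $0$ because $U$ is functorial.

**1.3. Definition of the twist.** Let $B$ be a $p$-torsion-free $\mathbb Z_{(p)}$-algebra with a Frobenius lift $\phi$, and set $\phi(z)=z^p$. The Dieudonné–Dwork lemma says that $w\in1+zB[1/p][[z]]$ has coefficients in $B$ if $w^p/\phi(w)\in1+pzB[[z]]$. Hence
$$\mathrm{AH}(a):=\exp\sum_{j\ge0}\phi^j(a)/p^j\in B[[z]]\qquad\text{for }a\in zB[[z]].\tag{1.3.1}$$

Write $[p]=1+q+\dots+q^{p-1}$. Put $\lambda_2=h^2$, and $\lambda_p=(q-1)^{p-1}$ for odd $p$. Then $[p]=\lambda_p+p\mu_p$ with $\mu_p\in\mathbb Z[v]$. For $G\in P$ define
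$$g_p(G)=\exp\sum_{j\ge1}\phi^{j-1}\Big(\frac{\lambda_p}{[p]}\Big)\frac{\phi^j(G)}{p^j}\ \in\ 1+hR_p[1/p].$$
The sum converges $p$-adically. Indeed, $\lambda_p/[p]$ is a combination of the $(\log v)^i$ with $i\ge2$, and $\phi$ multiplies $(\log v)^i$ by $p^i$. Moreover $g_p(G)=1$ for $p>N$.

Comparing logarithms gives an identity of power series in $z$:
$$e^{zG}g_p(zG)=\mathrm{AH}\Big(zG-\mu_p\,z^p\frac{\phi(G)}{[p]}\Big).\tag{1.3.2}$$

The module $R_{\mathbb Q}e^G$ has a $q$-connection by (1.2). We define
$$L_G=\{a\,e^G:\ a\in R_{\mathbb Q},\ a\in R_p\,g_p(G)\text{ for all }p\}.$$

**1.4. Proposition.** (i) *$L_G$ is freely generated over $R$ by an element $ge^G$ with $g\in1+hR_{\mathbb Q}$. We call such a generator normalized.*

(ii) *We have $L_0=R$ and $L_G\otimes L_{G'}=L_{G+G'}$. The formation of $L_G$ commutes with admissible maps.*

(iii) *$L_G$ is stable under the $\nabla_j$.*

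*Proof.* We use the decomposition
$$P_{\mathbb Q}/P=\bigoplus_pP_p[1/p]/P_p.\tag{1.4.1}$$
Suppose that $g/g_p(G)\in1+hR_p+h^iR_p[1/p]$ for all $p$. This holds for $g=1$ and $i=1$. The coefficient $c_p$ of $h^i$ in $g/g_p(G)$ lies in $P_p$ for almost all $p$. Choose $c\in P_{\mathbb Q}$ with $c-c_p\in P_p$ for all $p$. Then $g(1-ch^i)$ satisfies the condition for $i+1$.

We end with $g\in R_p^\times g_p(G)$ for all $p$, which gives (i). Part (ii) follows, since $g_p(G+G')=g_p(G)g_p(G')$ and $g_p$ commutes with admissible maps.

For (iii), work first over $B=P_p[[h]]$. Let $E_z\in P_p[1/p][[h,z]]$ be the right side of (1.3.2). Put $\varpi=(q-1)x_j$ and $H=\partial_jG$. The maps $\sigma_j$ and $\phi$ commute, and $\phi(\varpi)=[p]x_j^{p-1}\varpi$. Therefore
$$\sigma_j(E_z)/E_z=\mathrm{AH}\big(\varpi\,(zH-\mu_pz^px_j^{p-1}\phi(H))\big).$$
The ideal $\varpi B$ is $\phi$-stable. The ring $B/\varpi B$ is $p$-torsion-free, because $\varpi$ is a nonzerodivisor modulo $p$. Applying (1.3.1) to $B$ and to $B/\varpi B$, we see that this series lies in $1+\varpi B[[z]]$. So $b(z)=\partial_j(E_z)/E_z$ has coefficients in $B$.

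Now reduce modulo $h^N$. Then $\partial_j$ becomes a differential operator of order at most $N$, and $g_p(zG)$ is a unit of $R_p\langle z\rangle[1/p]$, where $R_p\langle z\rangle$ is the $p$-adic completion of $R_p[z]$. Hence the coefficients of $b(z)$ tend to $0$, and $b(1)\in R_p$. This says that $R_p\,g_p(G)e^G$ is stable under $\nabla_j$. As $p$ is arbitrary, (iii) follows. ∎

For example, when $N=3$ the module $L_z$ over $\Lambda[z]$ is generated by
$$E=e^z\Big(1+h^2\Big(\frac{z^2}4+\frac{4z^3}9+\frac{z^4}2+\frac{z^9}3\Big)\Big),\qquad\frac{\nabla E}E=1+hz+h^2(z+2z^2+2z^3+3z^8).$$

**1.5. Envelopes.** Call a sequence $f=(f_1,\dots,f_r)$ in $P$ *flat* if the map $\mathbb Z[t]\to P$, $t_i\mapsto f_i$, is flat. Put $I=(f)$ and $f^{[\alpha]}=f^\alpha/\alpha!$. The divided power envelope of $I$ is then $D_0=\sum_\alpha Pf^{[\alpha]}\subset P_{\mathbb Q}$. By flat base change from $\mathbb Z[t]$,
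$$\mathrm{Fil}^kD_0:=\sum_{|\alpha|\ge k}Pf^{[\alpha]}=D_0\cap I^kP_{\mathbb Q}.$$

Let $D_p$ be the smallest subring of $R_p[1/p]$ which contains $R_p$ and $\phi(I)/[p]$ and is stable under $\delta(a)=(\phi(a)-a^p)/p$. Define
$$D=D_Z=\{a\in R_{\mathbb Q}:a\in D_p\text{ for all }p\},\qquad J_k=D\cap I^kR_{\mathbb Q},\qquad\widehat D=\varprojlim D/J_k.$$
These depend only on $I$, and they are functorial for admissible maps.

We use the following result [5, 2.39]. If $B$ is a $p$-torsion-free $\delta$-ring and $f$ is regular modulo $p$, then the $\delta$-ring obtained by freely adjoining the $\phi(f_i)/p$ is $B[f^{[\alpha]}]\subset B[1/p]$.

**1.6. Proposition.** *Let $f$ be flat. Expand a normalized generator of $L_F$ as $E=\sum_\alpha\gamma_\alpha y^\alpha$.*

(i) *We have $D=\sum R\gamma_\alpha$, and the submodules $\sum_{|\alpha|\ge k}R\gamma_\alpha$ are cofinal with the $J_k$. Each graded piece of $D$ is $D_0$, with the topology given by $\mathrm{Fil}$. The $\partial_j$ act continuously on $D$.*

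(ii) *If $P$ is a polynomial ring in the $f_i$ over a subring $P'$, the first sentence of (i) holds with $P'\otimes\Lambda$ in place of $R$, and the $\gamma_\alpha$ form a basis.*

(iii) *For $H\in I$, any generator $ge^H$ of $L_H$ converges to a unit of $\widehat D$.*

*Proof.* Let $S$ be the $\delta$-ring obtained from $R_p$ by freely adjoining the $\phi(f_i)/[p]$. It maps onto $D_p$. Since $(h)$ is a $\delta$-ideal, the quoted result gives $S/hS=P_p[f^{[\alpha]}]$, which embeds in $P_p[1/p]$. By induction on $i\le N$, an element of $S$ with image in $h^iR_p[1/p]$ lies in $h^iS$. Thus
$$S=D_p,\qquad D_p\cap h^iR_p[1/p]=h^iD_p.\tag{1.6.1}$$

By (1.3.1) for $B=D_p$ and by (1.3.2), each series $e^{y_if_i}g_p(y_if_i)$ has coefficients in $D_p$. The product of these series differs from $E$ by a factor in $R_p[[y]]$. Hence $\gamma_\alpha\in D$.

Write $E=ge^F$, and let $c$ be the degree of the polynomial $g$ in $y$. Then
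$$\gamma_\alpha\equiv f^{[\alpha]}\pmod h,\qquad\gamma_\alpha\in J_{|\alpha|-c},$$
where $J_k=D$ for $k\le0$.

Let $a\in J_k\cap h^iR_{\mathbb Q}$, and let $a_i\in I^kP_{\mathbb Q}$ be its coefficient of $h^i$. By (1.6.1), $a_i\in P_p[f^{[\alpha]}]$ for all $p$. By (1.4.1), $a_i\in D_0$. So $a_i=\sum_{|\alpha|\ge k}b_\alpha f^{[\alpha]}$ with $b_\alpha\in P$, and
$$a-h^i\sum b_\alpha\gamma_\alpha\in J_{k-c}\cap h^{i+1}R_{\mathbb Q}.$$
Iterating gives $J_k\subset\sum_{|\alpha|\ge k-cN}R\gamma_\alpha$. It also shows that $D\cap h^iR_{\mathbb Q}=h^iD$, and that $J_k$ induces on each graded piece a submodule between $\mathrm{Fil}^{k+c}$ and $\mathrm{Fil}^k$.

By (1.4)(iii), $\partial_j\gamma_\alpha\in\sum R\gamma_\beta$. Since $\partial_j$ has order at most $N$, it maps $J_k$ into $J_{k-N}$. This proves (i).

In (ii) we may take $b_\alpha\in P'$. The $\gamma_\alpha$ are independent because the $f^{[\alpha]}$ are.

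For (iii), the same argument shows that a generator of $L_{zH}$ has coefficients in $D$ which tend to $0$. Setting $z=1$ gives a generator of $L_H$ lying in $\widehat D$. The same applies to $-H$. ∎

By (i), $D$ commutes with localization. It is therefore defined, as a sheaf, for any ideal which is generated by flat sequences near its zeros.

By [5, 16.10], the $q$-divided power envelope of Bhatt and Scholze is the completion of the $\delta$-ring obtained from $P_p[[q-1]]$ by adjoining the $\phi(f_i)/[p]$. Its base change to $\Lambda/p^m$ is $S/p^m$. This equals $D/p^m$, as one sees on graded pieces.

**1.7. Remark.** Proposition (1.6) is false over $\mathbb Z[q]/(q-1)^2$. Take $P=\mathbb Z[x]$, $f=x-2$ and $p=2$. Then
$$\mathrm{AH}\big(yf-y^2\phi(f)/[2]\big)=e^{yf}\Big(1+\frac{q-1}4\sum_{j\ge1}(x^{2^j}-2)y^{2^j}\Big).$$
For $j\ge1$, the coefficient of $y^{2^j}$ is a lift of $f^{[2^j]}$ to $D_2$. Its value at $x=2$ lies in $(q-1)(\frac12+\mathbb Z)$. The values of two lifts differ by an element of $(q-1)\mathbb Z_2$. So no lift lies in $J_1$.

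## 2. Dwork Cohomology in Coordinates

**2.1.** Let $f_1,\dots,f_r\in P$ be arbitrary. The sequence $t-f$ in $P[t_1,\dots,t_r]$ is flat. Let $\widetilde D$ be its envelope. The *derived envelope* $\mathbf D_f$ is the derived restriction of $\widetilde D$ to $t=0$, that is, the homological Koszul complex of $t_1,\dots,t_r$ on $\widetilde D$.

For an $R$-module $M$ put
$$M^\sharp=\varinjlim_k\operatorname{Hom}_R(\widetilde D/J_k,M).$$
Then $\operatorname{Hom}^{\rm cont}_R(\mathbf D_f,M)$ is the cohomological Koszul complex of the $t_i$ on $M^\sharp$. A $q$-connection on $M$ induces one on $M^\sharp$ by the rule
$$\nabla_j(\ell(a))=(\nabla_j\ell)(\sigma_ja)+\ell(\partial_ja).\tag{2.1.1}$$

Let $\varepsilon:K_f(M)\to M$ be restriction to $y=0$. Apart from horizontality, the proof below applies to all $R$-modules.

**2.2. Proof of (0.2).** Fix once and for all a normalized generator $\mathbf e(z)$ of $L_z$ over $\Lambda[z]$ with $\mathbf e(0)=1$. Its $q$-derivative $\mathbf e'(z)$ lies in $L_z$ and is congruent to $e^z$ modulo $h$. So it is another normalized generator.

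Let $E$ be a normalized generator of $L_F$. For $J\subset\{1,\dots,r\}$ put
$$k_J=E^{-1}\prod_{i\in J}\mathbf e'(y_it_i)\prod_{i\notin J}\mathbf e(y_it_i).$$
By (1.4)(ii), this is a normalized generator of $L_{\sum y_i(t_i-f_i)}$. By (1.6)(ii), its coefficients in $y$ form an $R$-basis of $\widetilde D$, and a linear form is continuous exactly when it kills almost all of them. Applying $\ell$ coefficientwise therefore gives a bijection
$$\mathcal L_J:M^\sharp\to M[y]\,E=M\otimes_RL_F,\qquad\ell\mapsto\ell(k_J)E.$$
It does not depend on $E$.

For $i\notin J$ we have $\partial_{y_i}(k_JE)=t_ik_{J\cup\{i\}}E$. Equivalently,
$$\partial_{y_i}k_J+\sigma_{y_i}(k_J)\,\frac{\partial_{y_i}E}{E}=t_ik_{J\cup\{i\}}.$$
Since $\partial_{y_i}E/E\in R[y]$, we may apply $\ell$. This gives
$$\nabla_{y_i}\mathcal L_J(\ell)=\mathcal L_{J\cup\{i\}}(t_i\ell).$$
So the $\mathcal L_J$ form an isomorphism of complexes.

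For a coordinate $x_j$, put $\rho=\sigma_jE/E$ and $b=\partial_jE/E$. Both lie in $R[y]$. As $k_JE$ involves only $y$ and $t$, we have $\sigma_j(k_J)\rho=k_J$ and $\partial_j(k_J)\rho+k_Jb=0$. By (2.1.1),
$$\nabla_j(\ell(k_J)E)=\big((\nabla_j\ell)(\sigma_j(k_J)\rho)+\ell(\partial_j(k_J)\rho+k_Jb)\big)E=(\nabla_j\ell)(k_J)E.$$
This proves the first assertion. Note that $\varepsilon\mathcal L_\emptyset(\ell)=\ell(1)$.

Suppose $f$ is flat. Setting $t=0$ gives a map $\mathbf D_f\to D_Z$. Regard both sides as towers, by means of the $J_k$, and work modulo essentially zero towers. By (1.6)(i), each graded piece of this map is the map from the Koszul complex of $t$ on $\widetilde D_0/\mathrm{Fil}^k$ to $D_0/\mathrm{Fil}^k$. With $t'=t-f$, that Koszul complex computes
$$P\otimes^{\mathbf L}_{\mathbb Z[t']}\big(\mathbb Z[t'^{[\alpha]}]/\mathrm{Fil}^k\big),\qquad t'\mapsto-f.$$
By flatness this is $D_0/\mathrm{Fil}^k$. So $\mathbf D_f$ resolves the tower $(D_Z/J_k)$. Its terms are isomorphic to towers of finite free $R$-modules, by (1.6)(ii). The second assertion follows.

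Finally suppose $A\supset\mathbb Q$. Then $\widetilde D=R[t]$, and its topology is defined by the ideals $\big((t_i-f_i)^k\big)_i$. The Koszul complex of $t$ on the quotient by this ideal is quasi-isomorphic to the Koszul complex of $f_1^k,\dots,f_r^k$ on $R$, compatibly with $k$ and with the element $1$. Applying $\operatorname{Hom}_R(-,M)$ and passing to the limit gives $\mathbf R\Gamma_YM$. Evaluation at $1$ becomes the natural map to $M$. ∎

**2.3. Remark.** Over $\mathbb Z$ the left side of (0.2) cannot depend on $Y$ alone. For $X=\operatorname{Spec}\mathbb Z$, $r=1$ and $f=0$, we get $H^1K_f(\Lambda)=\bigoplus_{k\ge1}\Lambda/[k]$.

## 3. Vector Bundles

**3.1. Twisted $q$-de Rham complexes.** Let $W$ be smooth, separated and quasi-compact over $A$, and let $G$ be a function on $W$. An *atlas* is a finite affine covering $(W_a)$, with closed embeddings of the $W_a$ into framed affine schemes and lifts $G_a$ of $G$.

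For a nonempty set $\mathbf a$ of indices, $W_{\mathbf a}=\bigcap_{a\in\mathbf a}W_a$ is closed in the product of the ambient schemes. Its ideal is locally generated by a flat sequence. Let $\widehat D_{W,\mathbf a}$ be the completed envelope.

By (1.6)(iii), applied to $G_a-G_b$, the module $\widehat D_{W,\mathbf a}\otimes L_{G_a}$ is independent of $a\in\mathbf a$. The identifications are given by $e^{G_a}=e^{G_a-G_b}e^{G_b}$, so they are horizontal and transitive. We define $q\Omega_W(G)$ as the total Čech complex of sheaves formed from the complexes
$$q\mathrm{DR}(\widehat D_{W,\mathbf a}\otimes L_{G_a}).$$
The transition maps come from the projections. For $G=0$ it is a differential graded algebra. The sheaves used here and below are limits of surjective towers of quasi-coherent sheaves, so they are acyclic on affine opens.

The filtered Poincaré lemma [4, §6] says that the de Rham complex of the divided power envelope of a smooth subscheme is filtered quasi-isomorphic to the de Rham complex of that subscheme. The operator $dG\wedge$ vanishes on the associated graded of this filtration. By (1.6)(i), it follows that

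$$\text{each graded piece of }q\Omega_W(G)\text{ is naturally quasi-isomorphic to }(\Omega^\bullet_{W/A},d+dG).\tag{3.1.1}$$

Consequently, the projection to a subatlas is a quasi-isomorphism, so $q\Omega_W(G)$ is independent of the atlas. Over $W_a$, the projection to the component $\{a\}$ is also a quasi-isomorphism. In particular, for framed $W$ and $G=0$ we obtain the complex of [14], tensored with $\Lambda$.

Modulo $p^m$ the completion of the envelopes does not change $q\Omega_W$, by the crystalline Poincaré lemma on graded pieces. By [5, 16.22], the $q$-de Rham complex of the $q$-divided power envelope in a framed scheme canonically computes $q$-crystalline cohomology. Hence $q\Omega_W/p^m$ is the $q$-crystalline complex of $W$ relative to $A_p[[q-1]]$, base changed to $\Lambda/p^m$.

**3.2. Lemma** (compare [1]). *Let $N=1$ and let $f$ be flat. Then $K_f(P)$ has cohomology only in degree $r$, and $B_0=H^rK_f(P)$ is torsion-free. Suppose moreover that $Z$ is smooth over $A$ of codimension $r$. Then multiplication by*
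$$\tau_0=df_1\wedge dy_1\wedge\dots\wedge df_r\wedge dy_r$$
*is a quasi-isomorphism $\Omega^\bullet_{Z/A}[-2r]\to\mathrm{DR}(B_0)[-r]$. The image of $\tau_0$ in $\mathrm{DR}(B_0)$ is killed by $\mathrm{Fil}^1D_0$ and is independent of the trivialization of $V$.*

*Proof.* Filter by the degree in $y$. The associated graded complex is the Koszul complex of $f$ on $P[y]$. This gives the vanishing, and $\operatorname{gr}B_0=(P/I)[y]$ is torsion-free.

The second assertion is local near $Z$, so take étale coordinates with $x_i=f_i$ for $i\le r$. These $\nabla_i$ act on $\operatorname{gr}B_0$ as multiplication by $y_i$. So their Koszul complex has cohomology $P/I$, in degree $r$ only. The remaining $\nabla_j$ act on it as the derivations of $P/I$.

The class of $dy_1\wedge\dots\wedge dy_r$ is killed by $I$, hence by $\mathrm{Fil}^1D_0$ because $B_0$ is torsion-free. Thus $\tau_0$ is, up to sign, the $r$-th exterior power of the derivative of $s$ along $Z$, which is intrinsic. ∎

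**3.3. Proof of (0.3)(i).** Cover $X$ by framed affine opens $X_a=\operatorname{Spec}P_a$ on which $V$ is trivial. By the fibrewise criterion for flatness, we may assume that the sequence $f^{(a)}$ of components of $s$ is flat or contains a unit. In the second case the Dwork complex is acyclic, and the modules $B_a$ below are zero.

Use the atlases $X_a$ for $X$ and $X_a\times\mathbb A^r$ for $V$. Let $O_{\mathbf a}$ be the envelope of $X_{\mathbf a}$ in $\prod_{a\in\mathbf a}X_a$, and put
$$O_{\mathbf a,k}=O_{\mathbf a}/J_k,\qquad\mathcal H_{\mathbf a}=\varprojlim_k\mathcal H^r_Y(O_{\mathbf a,k}\otimes\mathbb Q),\qquad B_a=\varinjlim_l\operatorname{Ext}^r_{R_a}(D_{Z,a}/J_l,R_a).$$
There is a natural map $B_a\to H^r_Y(R_a\otimes\mathbb Q)$. For $a\in\mathbf a$, let $B_{\mathbf a}$ be the image of
$$\varprojlim_k\,O_{\mathbf a,k}\otimes_{R_a}B_a\to\mathcal H_{\mathbf a}.\tag{3.3.1}$$
This definition involves only $Z$. We show that $B_{\mathbf a}$ is independent of $a$, and that it is stable under the $\nabla_j$ and the transition maps. The family $(B_{\mathbf a})$ is $B_Z$, and $q\mathrm{DR}(B_Z)$ denotes the total Čech complex of the $q\mathrm{DR}(B_{\mathbf a})$.

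Let $\mathcal K_{\mathbf a}$ be the direct image on $X_{\mathbf a}$ of the $q$-de Rham complex of $\widehat D_{V,\mathbf a}\otimes L_F$ in all the fibre variables $y^{(b)}$, $b\in\mathbf a$. The natural map
$$\varprojlim_kK_{f^{(a)}}(O_{\mathbf a,k})\to\mathcal K_{\mathbf a}\tag{3.3.2}$$
is a quasi-isomorphism. Indeed, on graded pieces the right side is obtained from the left by adjoining completed divided power variables $y^{(b)}-g_{ba}y^{(a)}$ and the forms $dy^{(b)}$, for $b\ne a$. Here $g_{ba}$ lifts the transition matrix. So the Poincaré lemma applies.

The graded pieces of the tower $(O_{\mathbf a,k})_k$ are isomorphic to the tower $(O_{\mathbf a,0}/\mathrm{Fil}^k)_k$, whose terms are locally free over $\mathcal O_{X_a}$. By (3.2), the cohomology towers in (3.3.2) are therefore essentially zero in degrees other than $r$. By (0.2) and right exactness, $H^r\mathcal K_{\mathbf a}$ is the source of (3.3.1). Its graded pieces are limits of torsion-free modules, so it injects into $H^r\mathcal K_{\mathbf a}^{\mathbb Q}$.

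Over $A_{\mathbb Q}$, the map (3.3.2) remains a quasi-isomorphism modulo the ideal $J_k$ of $O_{\mathbf a}$, by the same Poincaré lemma. By the last part of (0.2), restriction to the zero section identifies $\mathcal K^{\mathbb Q}_{\mathbf a}/J_k$ with $\mathbf R\Gamma_Y(O_{\mathbf a,k}\otimes\mathbb Q)$. Hence
$$H^r\mathcal K^{\mathbb Q}_{\mathbf a}\cong\mathcal H_{\mathbf a}.$$
This isomorphism does not involve $a$. It commutes with the derivations in the $x$-variables and with the transition maps, because restriction does. It carries $H^r\mathcal K_{\mathbf a}$ onto $B_{\mathbf a}$, which proves the claims about $B_{\mathbf a}$.

We now have quasi-isomorphisms
$$\mathcal K_{\mathbf a}\leftarrow\tau_{\le r}\mathcal K_{\mathbf a}\to B_{\mathbf a}[-r],$$
which are horizontal and functorial in $\mathbf a$. Taking $q$-de Rham complexes in the $x$-variables, and then Čech complexes, gives (i). ∎

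**3.4. Proof of (0.3)(ii).** Compute $q\Omega_Z$ with the embeddings $Z\cap X_a\subset X_a$, and put $\mathcal C=q\mathrm{DR}(B_Z)[-r]$.

*Module structure.* The ring $\widehat D_{Z,\mathbf a}$ acts on $\mathcal H_{\mathbf a}$, horizontally and functorially in $\mathbf a$. Apply (1.6) to local equations of $X_{\mathbf a}$ followed by $f^{(a)}$. By (1.4)(ii), every element of $\widehat D_{Z,\mathbf a}$ is locally a series $\sum c_{\alpha\beta}\gamma_\alpha\gamma'_\beta$. Here the $c_{\alpha\beta}$ are regular functions, and $\gamma_\alpha\in O_{\mathbf a}$ and $\gamma'_\beta\in D_{Z,a}$ tend to $0$.

Only finitely many terms of such a series act nontrivially on a given element of $O_{\mathbf a,k}\otimes B_a$. So $B_{\mathbf a}$ is a submodule, and $\mathcal C$ is a differential graded module over $q\Omega_Z$.

*Local classes.* On $X_a$ choose normalized generators $E_i$ of $L_{y_if_i}$ which equal $1$ at $y_i=0$. In the $q$-de Rham complex, the form
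$$\tau_i=d(E_i\,dy_i/y_i)$$
has no pole and is closed. It reduces to $df_i\wedge dy_i$ modulo $h$. So $\tau^{(a)}=\tau_1\cup\dots\cup\tau_r$ is a cocycle of $q\mathrm{DR}(L_F)$ which lifts $\tau_0$.

*Gluing.* By (3.1.1) and (3.2), the graded pieces of $\mathcal C$ are locally quasi-isomorphic to $\Omega^\bullet_{Z/A}[-2r]$. Hence $\mathcal H^j\mathcal C=0$ for $j<2r$. The map $\mathcal H^{2r}\mathcal C\to\mathcal H^{2r}\mathcal C^{\mathbb Q}$ is injective, since this is true on graded pieces and the lowest cohomology is left exact.

Over $A_{\mathbb Q}$, the maps $U$ of (1.2) commute with the projections. They identify $q\Omega_V(F)^{\mathbb Q}$ globally with $(\Omega_V^\bullet,d+dF)\otimes\Lambda_{\mathbb Q}$. The form
$$U(e^{y_if_i}dy_i/y_i)-\kappa E_i\,dy_i/y_i$$
has no pole. So $U(e^{y_if_i}df_i\wedge dy_i)$ is cohomologous to $\kappa\tau_i$. By (1.2.1), the class of $\tau^{(a)}$ corresponds to $\kappa^{-r}\tau_0$, which is independent of $a$.

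The classes $\tau^{(a)}$ therefore glue to
$$\tau\in\Gamma(X,\mathcal H^{2r}\mathcal C)=H^{2r}\Gamma(X,\mathcal C).$$
Multiplication by a cocycle representing $\tau$ is a morphism $q\Omega_Z[-2r]\to\mathcal C$, well defined up to homotopy. On graded pieces it is locally the map of (3.2). So it is a quasi-isomorphism. ∎

**3.5. Remarks.** (i) Suppose that $A$ is itself framed over a ring $A'$, with the resulting Frobenius lifts. The modules $L_G$ and $D$ depend only on the maps $\phi$. By (1.4) and (1.6) over $A'$, they are stable under the $q$-derivatives $\nabla'$ in the coordinates of $A$. These induce the $q$-Gauss–Manin connection on cohomology.

Since $\nabla'E_i$ is divisible by $y_i$, the form $\nabla'\tau_i=d(\nabla'E_i\,dy_i/y_i)$ is exact. So the class $\tau$ is horizontal. The isomorphism on cohomology given by (0.3)(ii) is therefore horizontal.

(ii) If the fibres of $Z$ have excess dimension, Theorem (0.2) applies on every chart, but we do not construct a global version of its left side for $N>1$. We also do not describe the prismatic Frobenius on the Dwork complex.

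## 4. Projective Complete Intersection Case

**4.1. Proof of (0.4).** If $G$ has weight zero, the construction in (1.4) can be carried out in weight zero. So $L_F$ is graded, and so are the envelopes of homogeneous ideals and their ideals $J_k$. The weight zero part of a completed module means the limit of the weight zero parts of its quotients.

Cover $X=\mathbb A^{n+1}\setminus\{0\}$ by the opens $X_a=\{x_a\ne0\}$. Let $C'$ be the weight zero part of the Čech complex of $q\mathrm{DR}(L_F)$ for this covering. The higher cohomology of $\mathcal O_X$ lies in degree $n$, and is spanned by the monomials with all exponents negative. Its only contribution of weight zero is $dx_0\cdots dx_n/x_0\cdots x_n$. So the cone of $C\to C'$ has cohomology only in degree $2n+1$, and
$$H^i(C)=H^i(C')\qquad\text{for }i\le2n.\tag{4.1.1}$$

Let $W\subset X$ be the punctured cone, with projection $\rho:W\to Z$. It is smooth of codimension $r$. On each $X_{\mathbf a}$, with the single framing $x$, (3.3) and (3.4) give quasi-isomorphisms
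$$q\mathrm{DR}(L_F)\to q\mathrm{DR}(B_W)[-r]\leftarrow q\mathrm{DR}(\widehat D_W)[-2r].$$
They preserve weights and commute with restriction, since $\tau_1\cup\dots\cup\tau_r$ is now global and of weight zero.

Let $\mathcal W'$ be the Čech complex of sheaves on $Z$ formed from the weight zero parts of $\rho_*q\mathrm{DR}(\widehat D_W)$. Then
$$H^{j+2r}(C')=H^j(Z,\mathcal W').\tag{4.1.2}$$

Define $\mathcal W$ in the same way from the embeddings $W_{\mathbf a}\subset X_{\mathbf a}\times\prod_{a\in\mathbf a}\mathbb A^n_a$, where the $\mathbb A_a^n$ are the standard charts of $\mathbb P^n$. The projections give morphisms of differential graded algebras
$$\mathcal W'\to\mathcal W\leftarrow q\Omega_Z.$$
The first is a quasi-isomorphism, because the graded pieces of both sides resolve the weight zero part of $\rho_*\Omega_W^\bullet$. That complex fits into the exact sequence
$$0\to\Omega_Z^\bullet\to(\rho_*\Omega_W^\bullet)_{\text{weight }0}\to\Omega_Z^\bullet[-1]\to0.$$
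The quotient is generated by the common image of the forms $dx_a/x_a$. The extension class is, up to sign, the hyperplane class $\eta$.

Let $\mathcal C$ be the cone of $q\Omega_Z\to\mathcal W$. It is a module over $q\Omega_Z$, with graded pieces $\Omega_Z^\bullet[-1]$. The closed forms $dx_a/x_a$ define local sections of $\mathcal H^1\mathcal C$. They agree rationally, since $U(dx_a/x_a)=\kappa\,dx_a/x_a$. As in (3.4), they glue and give an isomorphism $q\Omega_Z[-1]\cong\mathcal C$.

We obtain a distinguished triangle
$$q\Omega_Z[-2]\xrightarrow{c}q\Omega_Z\to\mathcal W\to,$$
in which $c$ is multiplication by a class lifting $\eta$, after a choice of sign. Together with (4.1.1) and (4.1.2), this gives the exact sequence of the theorem.

Taking $j=d+1\le2d$, we get
$$0\to H_q^{d+1}(Z)/cH_q^{d-1}(Z)\to Q\to H_q^d(Z)^{\rm prim}\to0.\tag{4.1.3}$$

By [6, 1.5], the modules $H^j(Z,\Omega^i_{Z/A})$ are finite projective. For $i+j\ne d$ they vanish unless $i=j\le d$, in which case they are invertible. The Hodge spectral sequence degenerates over $A_{\mathbb Q}$, hence over $A$. So the de Rham cohomology of $Z$ is torsion-free.

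It follows that the first page of the spectral sequence of the $h$-filtration of $q\Omega_Z$ injects into its rational counterpart. The latter degenerates by (1.2). Hence $H^j_q(Z)$ has graded pieces $H^j_{\rm dR}(Z/A)$, and it is torsion-free.

If $d$ is even, then $H_q^{d+1}(Z)=0$. Let $d$ be odd, and put $m=m_1\cdots m_r$. The product of $\eta^{(d+1)/2}$ with $\eta^{(d-1)/2}$ has trace $m$. So $\eta^{(d+1)/2}$ generates the invertible module $H^{d+1}_{\rm dR}(Z/A)$ after inverting $m$. Since $h$ is nilpotent, the first term of (4.1.3) also vanishes after inverting $m$. This proves the remaining assertions. ∎

**4.2. Remark.** Let $r=1$, and suppose that $m=\deg f$ is invertible in $A$. Then the variable $y$ can be removed:
$$H^{n-1}_q(Z)^{\rm prim}\cong H^{n+1}\big(q\mathrm{DR}(L_f)^{(m)}\big).$$
Here $(m)$ denotes the forms on $\mathbb A^{n+1}$ of degree divisible by $m$. For $N=1$ this is the complex of [7, (0.4)].

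Indeed, setting $y=1$ identifies the right side with the quotient of the top term of $C$ by the images of the $\nabla_{x_j}$. It remains to see that $\nabla_y$ gives no further relations. After multiplication by $x_0\cdots x_ny$, these relations are the elements $y\nabla_yw$, where $w\in L_F$ has weight zero and is divisible by $x_0\cdots x_ny$.

On such elements $1+T_y+\dots+T_y^{m-1}$ is bijective. Homogeneity gives
$$y\nabla_y(1+T_y+\dots+T_y^{m-1})=\sum_jx_j\nabla_{x_j}T_0\cdots T_{j-1},$$
since both sides act as $[mk]$ on monomials of weight zero and of degree $k$ in $y$. So each relation coming from $\nabla_y$ is a sum of relations coming from the $\nabla_{x_j}$.
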